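# Sharp limits on the inelastic Coulomb scattering rate of electrons in arbitrary layered structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the other layers of a layered conductor can damp the electrons of a clean two-dimensional layer, within the random-phase approximation. The other layers may have any number, spacing, density and excitation spectrum. At zero temperature the scattering rate obeys $\int_0^\Lambda\Gamma(\xi)\,d\xi/\xi^2\le\pi\mu/g+O(\sqrt{\Lambda/E_F})$. Here $g$ is the degeneracy and $\mu<1$ is the Fermi-surface average of the dimensionless screened interaction of the isolated layer. No layered structure therefore has a rate linear in energy down to the Fermi surface. We construct stacks whose rate is nevertheless linear over arbitrarily many decades, and which show that $\pi\mu/g$ is the best constant. At finite temperature, the supremum of the thermally averaged rate over all stacks is $(2\pi\mu/g)k_BT+O(T^2\ln T)$, and a double layer approaches it.

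## I. INTRODUCTION

The inelastic scattering rate $\Gamma=\hbar/\tau$ sets the width of the electron spectral function, and its dependence on the excitation energy $\xi$ decides whether a metal has quasiparticles. A single two-dimensional electron gas has $\Gamma\sim\xi^2\ln(1/\xi)$ [1], with known prefactor and subleading terms [2–4]. The normal state of the cuprates is instead described by $\Gamma\propto\xi$ [5]. Since the cuprates are layered, it has long been asked whether the acoustic plasmons of a layered system can account for the difference.

In this article we settle the question for an isotropic parabolic layer in an arbitrary stack. We use the GW self-energy with screening in the random-phase approximation (RPA). Let the layer have Fermi energy $E_F$, degeneracy $g$ and Thomas–Fermi wavevector $q_s$, and define

$$u(q)=\frac{q_s}{q+q_s},\qquad \mu=\frac1\pi\int_0^\pi u\Big(2k_F\sin\frac\theta2\Big)\,d\theta<1. \tag{1}$$

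We prove that the optimal low-energy bound on $\int\Gamma\,d\xi/\xi^2$ is $\pi\mu/g$. We also prove that the optimal low-temperature bound on the thermal average of $\Gamma/k_BT$ is $2\pi\mu/g$.

Earlier work treats particular structures. The self-energy of a periodic stack was computed in Ref. [6]. Zheng and Das Sarma [7] studied two identical layers. They found that the acoustic plasmon contributes only above a threshold, so that the $\xi^2\ln\xi$ law survives, and concluded that layering alone cannot give a linear rate. Numerical work on a layered $t$-$J$ model likewise finds a Fermi liquid [8].

The threshold argument does not extend to general stacks. The threshold tends to zero with the layer spacing. It is absent when other layers contain heavy carriers, whose plasmons can be slower than the electrons [9]. Our bound covers these cases. It extends the conclusion of Ref. [7] to every stack in the limit $\xi\to0$, while our construction shows that the conclusion fails on finite energy windows of any logarithmic width.

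The closest general result is the inequality of Cohen and Anderson [10,11]: when the static screened interaction is repulsive, the electron-phonon coupling constant cannot exceed the Coulomb parameter. We borrow this idea. Their argument assumes bosons that are slow compared with electronic screening. That assumption fails for plasmons at small wavevector, where the dynamically screened interaction is unbounded. What is new here is a bound that is uniform over all spectra, together with proofs of optimality. Kramers–Kronig bounds of a related kind are used for dark-matter scattering [12].

At finite temperature, Ahn and Das Sarma [13] found numerically that the RPA rate of a single layer exceeds $k_BT$ by less than an order of magnitude. Murthy *et al.* [14] conjectured an approximate stability bound on the slope of $T$-linear scattering. For Coulomb scattering in the RPA, we obtain a bound of this "Planckian" form with its exact constant.

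Section II sets up the formalism and then gives the zero-temperature bound, the construction and the finite-temperature bound. Section III is a summary.

## II. INELASTIC LIFETIMES OF MULTICOMPONENT ELECTRON SYSTEMS

### A. Formalism

A *stack* consists of layers $j=0,\dots,N$, isotropic in the plane and without tunneling. We study electrons in layer 0, a clean Fermi gas with a parabolic band. We set $\hbar=k_B=k_F=E_F=1$, so that $\xi_k=k^2-1$ and the density of states is $\nu=g/4\pi$.

The bare interaction $V_{ij}(q)$ is any real positive semidefinite matrix with $V_{00}\le v(q)=2\pi e^2/\kappa q=q_s/\nu q$. An example is

$$V_{ij}=v(q)\,e^{-qd|i-j|}. \tag{2}$$

The polarizabilities $\Pi_j=-\chi^0_j$ of the layers $j\ge1$ need only have the passive form

$$\Pi_j(q,z)=\int_{\omega>0}\frac{d\varrho_{j,q}(\omega)}{\omega^2-z^2},\qquad \varrho_{j,q}\ge0,\quad \Pi_j(q,0)<\infty .$$

The dimensionless screened interaction in layer 0 is

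$$w(q,z)=\nu W=\nu\big[V(1+\Pi V)^{-1}\big]_{00},\qquad \Pi=\mathrm{diag}(\Pi_j). \tag{3}$$

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. They do not depend on the stack, on $g$ or on $q_s$.

For layer 0 we write $\Pi_0=\nu P$. At $T=0$ [15],

$$P(q,z)=1-\frac{\sqrt{p_+^2-1}-\sqrt{p_-^2-1}}{q},\qquad p_\pm=\frac{z}{2q}\pm\frac q2, \tag{4}$$

with the branch $\sqrt{p^2-1}\sim p$ at infinity. For $q<2$ we put $q=2\sin(\theta/2)$, so that $d\theta=dq/\sqrt{1-q^2/4}$.

On the imaginary axis $z=i\eta$, write $p_+=\cosh(\alpha+i\beta)$. Then $q/2=\cosh\alpha\cos\beta$, $\eta/2q=\sinh\alpha\sin\beta$, and $P=1-\tanh\alpha$. We have $1/P\le2\cosh^2\alpha$, $\sinh\alpha\le|p_+|$ and $\cos\beta\le q/2$. Therefore

$$\frac1{P(q,i\eta)}\le2+\frac{q^2}2+\frac{\eta^2}{2q^2}, \tag{5}$$

$$1-P(q,i\eta)\le\frac{\eta}{2\sin\theta}\qquad(q<2). \tag{6}$$

The upper bounds below use only the following four properties of $w$, which hold at any temperature.

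**(i)** There is a positive measure $\sigma_q$ on $(0,\infty)$, of total mass at most $q_s/q$, such that

$$w(q,z)=w(q,0)-\int d\sigma_q(\omega)\,\frac{z^2}{\omega^2-z^2}. \tag{7}$$

Thus $d\sigma_q=(2/\pi)\,b\,d\omega/\omega$ with $b=-\mathrm{Im}\,w(q,\omega+i0)$. Undamped plasmons are atoms of $\sigma_q$.

**(ii)** For every $\eta>0$,

$$\int d\sigma_q(\omega)\,\frac{\eta^2}{\omega^2+\eta^2}\le\frac1{q/q_s+P(q,i\eta)}. \tag{8}$$

**(iii)** In the open first quadrant of $z$, $|w|\le1/\mathrm{Im}\,P$. Hence, inside the particle-hole continuum of layer 0, $\sigma_q$ has no singular part and $b\le1/\mathrm{Im}\,P$.

**(iv)** If all layers are identical, then wherever $\mathrm{Re}\,P>0$, $\sigma_q$ has no singular part and $b\le\mathrm{Im}\,P/(\mathrm{Re}\,P)^2$.

To prove them, let $S=V^{1/2}$ and let $e_0$ be the unit vector of layer 0. Put $\psi=(1+S\Pi S)^{-1}Se_0$ and $\phi=S\psi$. Then $W=\phi_0$, $|W|^2\le v|\psi|^2$, and

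$$W^*=\psi^\dagger(1+S\Pi S)\psi=|\psi|^2+\sum_j\Pi_j|\phi_j|^2. \tag{9}$$

Each nonzero $\Pi_j$ is positive for $z^2\le0$, and otherwise its imaginary part has the sign of $\mathrm{Im}\,z^2$. So for $z^2\notin(0,\infty)$ the quadratic form in Eq. (9) vanishes only at $\psi=0$, and the inverse exists.

As a function of $\zeta=-z^2$, $W$ is therefore analytic off the negative axis. By Eq. (9), $\mathrm{Im}\,W\ge0$ for $\mathrm{Im}\,\zeta>0$, and $0\le W\le v$ for $\zeta\ge0$. Any such function equals $W(0)+\int\zeta(\zeta+t)^{-1}d\tau(t)$ for a positive measure $\tau$ on $(0,\infty)$ (Theorem 6.2 of Ref. [16]). This is (i).

For $z=i\eta$, Eq. (9) gives $W\ge(1/v+\Pi_0)W^2$. Together with $w(q,0)\ge0$, this gives (ii). The imaginary part of Eq. (9) gives $-\mathrm{Im}\,W\ge|W|^2\,\mathrm{Im}\,\Pi_0$, which implies (iii).

For identical layers, the real part gives $|\phi|\ge|W|\ge|\phi|^2\,\mathrm{Re}\,\Pi_0$. Since $-\mathrm{Im}\,W=|\phi|^2\,\mathrm{Im}\,\Pi_0$, (iv) follows.

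As in Ref. [7], the scattering rate is $-2\,\mathrm{Im}\,\Sigma$ evaluated at the bare energy:

$$\Gamma(\xi_k)=2\int\frac{d^2q}{(2\pi)^2}\,[-\mathrm{Im}\,W(q,\omega)]\,[n_B(\omega)+1-f(\xi_k-\omega)]. \tag{10}$$

Here $\omega=\xi_k-\xi_{\mathbf k-\mathbf q}$, and $n_B$ and $f$ are the Bose and Fermi functions.

### B. Inelastic lifetime in an arbitrary stack

We first take $T=0$. Let $\Gamma_{\rm pl}$ be the part of $\Gamma$ due to excitations above the particle-hole continuum of layer 0. For identical layers, it contains all undamped acoustic and optical plasmons.

**Result 1.** *For every stack and every $\Lambda\le cE_F$,*

$$\int_0^\Lambda\frac{\Gamma(\xi)}{\xi^2}\,d\xi\le\frac1g\left[\pi\mu+C\sqrt{\frac\Lambda{E_F}}\,\right], \tag{11}$$

$$\int_0^\Lambda\frac{\Gamma_{\rm pl}(\xi)}{\xi^2}\,d\xi\le\frac Cg\left(\frac\Lambda{E_F}\right)^2. \tag{12}$$

*If all layers are identical, then for any number and arrangement of them,*

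$$\int_0^\Lambda\frac{\Gamma(\xi)}{\xi^2}\,d\xi\le\frac Cg\,\frac\Lambda{E_F}\ln\frac{E_F}\Lambda. \tag{13}$$

In this energy-averaged sense, plasmons above the continuum contribute at most $O(\xi^3)$, however low their threshold. In the same sense, the $\xi^2\ln\xi$ bound holds uniformly for all stacks of identical layers.

Equation (11) also shows that if $\Gamma(\xi)\ge a\xi$ for $\xi_1\le\xi\le\xi_2\le cE_F$, then

$$a\ln\frac{\xi_2}{\xi_1}\le\frac1g\left[\pi\mu+C\sqrt{\xi_2/E_F}\right]. \tag{14}$$

A linear law therefore cannot extend to $\xi=0$.

*Derivation.* The component of $\mathbf k$ along $\mathbf q$ is $p_+$, evaluated at $z=\omega$. At fixed $\omega$, the element of scattering angle is thus $dq/\sqrt{k^2-p_+^2}$. Put $A=1-p_-^2$. Since $p_+^2-p_-^2=\omega$, Eq. (10) becomes

$$\Gamma(\xi)=\frac1g\int_0^\infty dq\int_{0<\omega<\xi}\frac{\omega\,d\sigma_q(\omega)}{\sqrt{A+\xi-\omega}}, \tag{15}$$

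restricted to positive radicand. The integrand is nonnegative, so we may integrate over $\xi$ first:

$$g\int_0^\Lambda\frac{\Gamma}{\xi^2}\,d\xi=\int dq\int_{\omega<\Lambda}J\,d\sigma_q,\qquad J=\omega\int_\omega^\Lambda\frac{d\xi}{\xi^2\sqrt{A+\xi-\omega}}. \tag{16}$$

The kernel $J$ vanishes unless $p_+^2<1+\Lambda$. Using $\int_s^\infty\xi^{-2}(\xi-s)^{-1/2}d\xi=\frac\pi2s^{-3/2}$, we find

$$J\le A^{-1/2}\ \text{ for }A>0,\qquad J\le\frac{\pi/2}{\sqrt{\max(|A|,\omega)}}\ \text{ always}. \tag{17}$$

The continuum is the region $A>0$. There

$$\mathrm{Im}\,P=\frac{\sqrt A-\sqrt{\max(A-\omega,0)}}{q},\qquad \frac{\min(A,\omega)}{2q\sqrt A}\le\mathrm{Im}\,P\le\frac{\omega}{q\sqrt{\max(A,\omega)}}. \tag{18}$$

We divide the integral in Eq. (16) into three regions.

*Above the continuum, $\omega\ge2q+q^2$.* Here $1\le p_-<p_+\le1+\Lambda/2$. Hence $q\le\Lambda/2$ and $2q\le\omega\le2q(1+\Lambda/2)$.

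We apply (iii) at $z=2q(1+i\Lambda)$. By Eq. (4), $1-P(q,z)$ is the average of $p/\sqrt{p^2-1}$ over the segment $p=1+i\Lambda+t$, $|t|\le q/2$. On this segment,

$$\frac p{\sqrt{p^2-1}}=\frac{1+O(\Lambda)}{\sqrt{2(p-1)}},\qquad\left|\arg(p-1)-\frac\pi2\right|\le\frac14 .$$

So $\mathrm{Im}\,P(q,z)\ge c\Lambda^{-1/2}$, and Eq. (7) gives

$$\int d\sigma_q(\omega)\,\frac{\omega^2\,\mathrm{Im}\,z^2}{|\omega^2-z^2|^2}=-\mathrm{Im}\,w(q,z)\le C\sqrt\Lambda .$$

The integrand is at least $c/\Lambda$ on the frequency interval in question. That interval therefore has $\sigma_q$-mass at most $C\Lambda^{3/2}$. Since $J\le Cq^{-1/2}$, integration over $q\le\Lambda/2$ gives $C\Lambda^2$. This proves Eq. (12).

*Fast part of the continuum, $q<\omega<2q+q^2$.* Here $q<\Lambda$ and $0<p_-<1$. Property (iii) and Eqs. (17) and (18) give

$$J\,\frac{d\sigma_q}{d\omega}\le\frac{2q}{\omega^2}+\frac2{\sqrt{qA}} .$$

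The first term covers $A\ge\omega$ and the second covers $A<\omega$. Since $d\omega=2q\,dp_-$, the frequency integral is at most $2+2\pi\sqrt q$. This region contributes at most $C\Lambda$.

*Slow excitations, $\omega\le q$.* Only $q<3$ contributes. Equations (5) and (8) with $\eta=\min(q,\Lambda)$ show that, at each $q$, this region has $\sigma_q$-mass at most 14. We distinguish three ranges of $q$.

For $q>2$ we have $|A|+\omega\ge p_+^2-1\ge q^2/4-1$. Thus $J\le C(q^2/4-1)^{-1/2}$, and $J=0$ once $q^2/4-1\ge\Lambda$. This range contributes at most $C\sqrt\Lambda$.

For $q<2$ we have $|p_-|\le\max(1,q)/2$, so $A\ge\frac34(1-q^2/4)$ and $J\,dq\le C\,d\theta$. The angles with $\sin\theta<\sqrt\Lambda$ therefore contribute at most $C\sqrt\Lambda$.

For the remaining angles,

$$A\ge\Big(1-\frac{q^2}4\Big)\Big(1-\frac{\omega^2}{4\sin^2\theta}\Big)\ge\Big(1-\frac{q^2}4\Big)\Big(1-\frac\Lambda4\Big),$$

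so that $J\,dq\le(1+C\Lambda)\,d\theta$. Equations (6) and (8) with $\eta=\sqrt\Lambda\sin\theta$ give

$$\sigma_q\big((0,\Lambda)\big)\le\Big(1+\frac\Lambda{\sin^2\theta}\Big)\frac{u(q)}{1-\sqrt\Lambda/2}.$$

The integral of this over $\sin\theta\ge\sqrt\Lambda$ is at most $\pi\mu+C\sqrt\Lambda$. Adding the three regions proves Eq. (11).

For identical layers we estimate the slow region with (iv) instead. Where $A\le0$, the frequency lies below the continuum, so $P$ is real and positive and $\sigma_q$ vanishes. Where $A>0$, Eq. (4) gives $\mathrm{Re}\,P\ge1-\sqrt\Lambda$, because $p_+>1$ requires $q>1$. By Eqs. (17) and (18), the slow region then contributes at most

$$C\int_0^\Lambda d\omega\int_{q\ge\omega,\,A>0}\frac{dq}{q\max(A,\omega)} .$$

We have $A\ge3/4$ for $q\le1$, and $|\partial p_-/\partial q|\ge1/2$ for $q\ge1$. The inner integral is therefore at most $C\ln(1/\omega)$. This proves Eq. (13). ∎

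### C. Inelastic lifetime in a stack with graded masses

We now show that Eq. (14) can be saturated with parabolic bands and the Coulomb interaction alone. It is well known that a frequency-independent fluctuation spectrum gives a linear rate [5], and that a broad distribution of slow degrees of freedom can supply one [17]. Here the slow modes screen one another, so their distribution must be chosen to make the fully screened spectrum flat.

**Result 2.** *Fix layer 0, a tolerance $0<\delta\le1/3$ and a ratio $R>1$. There are a finite stack of parabolic Fermi gases with the interaction (2), a slope $a$, and energies $\xi_1<\xi_2<\delta E_F$ with $\xi_2/\xi_1\ge R$, such that*

$$\Gamma(\xi)\ge a\xi\ \text{ on }[\xi_1,\xi_2],\qquad a\ln\frac{\xi_2}{\xi_1}=(1-\delta)\frac{\pi\mu}g. \tag{19}$$

*Moreover, the average of $\Gamma/a\xi-1$ over this window, taken uniformly in $\ln\xi$, is at most $3\delta$.*

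In particular, the constant $\pi\mu/g$ in Eqs. (11) and (14) cannot be lowered for any $q_s$.

*Construction.* For $y\ge0$ define

$$F(q,y)=\frac1{1/u(q)+y/q^2},\qquad G(y)=\mu-\frac1\pi\int_0^\pi F(q,y)\,d\theta .$$

The function $G$ increases continuously from 0 to $\mu$, and for $y>0$ it is smooth with $G'>0$. Let $\mu'=(1-\delta/3)\mu$, and define $Y(t)$ on $[0,1]$ by

$$G(Y(t))=\mu'(1-t).$$

Then $Y(1)=0$. The function $\rho=-Y'$ is positive, continuous and integrable on $[0,1)$, and it satisfies $\rho\,G'(Y)=\mu'$. For a large integer $L$, put

$$y_L(s)=\int_0^1\frac{\rho(t)\,dt}{1+s^2e^{-2Lt}} . \tag{20}$$

For $j=1,\dots,N$, let $t_j=j/N$ and $\tau_j=Y(t_j-1/N)-Y(t_j)$. Give layer $j$ the dispersion $\Omega_jk^2$ and the density $n_j$, where

$$\Omega_j=\varepsilon e^{Lt_j},\qquad n_j=\nu\tau_j\Omega_j/2 .$$

Its polarizability $\Pi_j(q,i\eta)$ is $n_j$ times the average of $2\Delta/(\Delta^2+\eta^2)$ over its Fermi disk, with $\Delta=\Omega_j(q^2+2\mathbf k\cdot\mathbf q)$. As $\varepsilon\to0$, that disk shrinks to a point. Hence

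$$\frac{\Pi_j(q,i\varepsilon s)}\nu\to\frac{\tau_j/q^2}{1+(s/q^2)^2e^{-2Lt_j}},\qquad P(q,i\varepsilon s)\to1,$$

uniformly for $1/L\le q\le2$ and $0\le s\le e^{2L}$.

The matrix expression (3) is continuous in $V$ and in $\Pi\ge0$. At $d=0$ it equals $(q/q_s+\sum_{j\ge0}\Pi_j/\nu)^{-1}$. The sum over $j\ge1$ is a Riemann sum for $q^{-2}y_L(s/q^2)$, and it converges uniformly in $s$ as $N\to\infty$.

For each $L$ we can therefore choose first $N$ large, and then $d>0$ and $\varepsilon\le e^{-2L}$ small, so that on the stated range

$$\big|w(q,i\varepsilon s)-F\big(q,y_L(s/q^2)\big)\big|\le L^{-2}. \tag{21}$$

This defines one stack for each $L$.

*Evaluation of the rate.* Take any sequence $t^{(L)}\to t\in(0,1)$, and let $E_L=\varepsilon e^{Lt^{(L)}}$. Fix $r,r'>0$. Dominated convergence gives $y_L(re^{Lt^{(L)}})\to Y(t)$. A change of variable in Eq. (20) gives

$$L\big[y_L(re^{Lt^{(L)}})-y_L(r'e^{Lt^{(L)}})\big]=\int dx\,\rho\Big(t^{(L)}+\frac xL\Big)\left[\frac1{1+r^2e^{-2x}}-\frac1{1+r'^2e^{-2x}}\right].$$

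The bracket decays as $e^{-2|x|}$, and $\rho$ is integrable and continuous at $t$. The right side thus tends to $-\rho(t)\ln(r/r')$. With Eq. (21), for each fixed $0<q<2$,

$$L\big[w(q,irE_L)-w(q,iE_L)\big]\to\gamma_q\ln r,\qquad \gamma_q=-\rho(t)\,\partial_yF(q,Y(t)).$$

By Eq. (7), with $x=\omega/E_L$, this says that for $r\ne1$

$$\int\frac{x^2\,L\,d\sigma_q(E_Lx)}{(x^2+1)(x^2+r^2)}\ \to\ \gamma_q\int_0^\infty\frac{x^2}{(x^2+1)(x^2+r^2)}\,\frac{dx}x .$$

Both sides are Stieltjes transforms of positive measures in the variable $r^2$. By Helly's theorem and the uniqueness of the transform, $L\,d\sigma_q(E_Lx)$ converges to $\gamma_q\,dx/x$ against continuous functions of compact support in $(0,\infty)$. Hence

$$\liminf_{L\to\infty}\frac L{E_L}\int_{0<\omega<E_L}\omega\,d\sigma_q\ge\gamma_q .$$

At fixed $q$, the radicand in Eq. (15) tends to $1-q^2/4$ uniformly for $\omega<E_L$. Fatou's lemma now gives

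$$\liminf_{L\to\infty}\frac{L\,\Gamma(E_L)}{E_L}\ge\frac1g\int_0^\pi\gamma_q\,d\theta=\frac\pi g\,\rho\,G'(Y)=\frac{\pi\mu'}g .$$

The same argument applies along any subsequence of $L$. By compactness, the bound is uniform for $\delta/6\le t\le1-\delta/6$.

Take $\xi_1=\varepsilon e^{L\delta/6}$ and $\xi_2=\varepsilon e^{L(1-\delta/6)}$. For large $L$ we have $\Gamma/\xi\ge(1-\delta/3)\pi\mu'/gL$ on this window, whose logarithmic width is $(1-\delta/3)L$. Since $(1-\delta/3)^3\ge1-\delta$, Eq. (19) follows.

Finally, $\xi_2\to0$. For large $L$, Eq. (11) bounds $\int_{\xi_1}^{\xi_2}\Gamma\,d\xi/\xi^2$ by $(1+\delta)\pi\mu/g$. The average of $\Gamma/a\xi$ is then at most $(1+\delta)/(1-\delta)\le1+3\delta$. ∎

### D. Inelastic lifetime at finite temperature

At $T>0$ we let $E_F$ denote the chemical potential of layer 0. We consider the rate averaged over the thermally active electrons,

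$$\bar\Gamma(T)=\frac{\sum_{\mathbf k}f'(\xi_k)\,\Gamma(\xi_k)}{\sum_{\mathbf k}f'(\xi_k)} .$$

The other layers may depend on temperature in any way.

**Result 3.** *For $T\le cE_F$,*

$$-\frac Cg\frac{T^2}{E_F}\ \le\ \sup_{\rm stacks}\bar\Gamma(T)-\frac{2\pi\mu}g\,T\ \le\ \frac Cg\frac{T^2}{E_F}\ln\frac{E_F}T . \tag{22}$$

*The same holds if the supremum is taken only over double layers of parabolic Fermi gases.*

*Derivation.* Put $x=\omega/2T$. We use the identity

$$-f'(\xi)\,[n_B(\omega)+1-f(\xi-\omega)]=\frac{f(\xi-\omega)-f(\xi)}{4T\sinh^2x}.$$

At fixed $\mathbf q$ and $\omega$, the sum of the numerator over $\mathbf k$ is $\mathrm{Im}\,\Pi_0/\pi g$. Equation (10) then gives

$$\bar\Gamma=\frac{2T}{g\,f(-1)}\int_0^\infty dq\int K\,d\sigma_q,\qquad K=\frac{2q\,\mathrm{Im}\,P}\omega\,\frac{x^2}{\sinh^2x}. \tag{23}$$

Here $f(-1)=1-O(e^{-1/T})$, and $P$ is now the finite-temperature function.

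This $P$ is the average of the zero-temperature function over a Fermi energy $X$ with probability density $-f'(X-1)$, where $X\le0$ contributes zero [18]. We denote this average by $\langle\cdot\rangle$. The values $X\ge1$ have probability $1/2$ and each obeys Eq. (5). So Eq. (5) remains true with its right side doubled.

For $y\ge0$, let $h(y)=\langle(X-y)^{-1/2}\rangle$, with only $X>y$ contributing. The variable $(X-1)/T$ has a fixed density with exponential tails, whose logarithmic derivative is at most 1 in modulus. It follows that

$$h(y+s)\le e^{s/T}h(y)\quad(s\ge0),\qquad h(y)=(1-y)^{-1/2}+O(T)\quad(y\le\tfrac12), \tag{24}$$

$$h(y)\le\begin{cases}C(1-y+T)^{-1/2},&y\le1,\\ CT^{-1/2}e^{-(y-1)/T},&y\ge1.\end{cases} \tag{25}$$

*Fast excitations, $\omega>q$.* At $T>0$ we have $\mathrm{Im}\,P>0$ for all $\omega>0$, so (iii) gives $b\,\mathrm{Im}\,P\le1$. The contribution of this region to the double integral in Eq. (23) is at most

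$$\frac4\pi\int_0^\infty\frac{d\omega}{\omega^2}\,\frac{x^2}{\sinh^2x}\int_0^\omega q\,dq=\frac{2\pi T}3 .$$

*Slow excitations, $\omega\le q$.* Let $y=q^2/4$ and $s=\omega^2/4q^2\le1/4$. With $\epsilon=k^2+y+s-1$,

$$q\,\mathrm{Im}\,P=\int_0^\infty dk\,\big[f(\epsilon-\tfrac\omega2)-f(\epsilon+\tfrac\omega2)\big]=\int_0^\infty\frac{\sinh x\;dk}{\cosh x+\cosh(\epsilon/T)} .$$

Replacing $\cosh x$ by 1 bounds this by $T\sinh x\;h(y+s)$. Therefore

$$K\le\frac x{\sinh x}\,h(y+s), \tag{26}$$

and $K\to h(y)$ as $\omega\to0$.

For $q<T$, the kernel $K$ is bounded. So is the mass of $\sigma_q$ on $(0,q]$, by Eqs. (5) and (8). This range contributes $O(T)$.

For $T\le q\le1$, Eq. (24) gives $h(y+s)\le h(y)(1+CT+Cx^2T^2/q^2)$. For $q\ge1$ it gives $h(y+s)\le h(y)\exp[\min(Tx^2,x/2)]$. Now $\ln(\sinh x/x)$ exceeds $3x/4$ for large $x$, and it exceeds a positive multiple of $x^2$ on any bounded interval. For small $T$, both ranges thus satisfy

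$$K\le h(y)\Big(1+CT+\frac{CT^2}{q^2}\Big)\frac{\eta^2}{\omega^2+\eta^2},$$

where $\eta$ is a fixed, sufficiently large multiple of $T$. By Eq. (8), the contribution of $q\ge T$ is at most

$$\int_T^\infty dq\;h(y)\,\frac{1+CT+CT^2/q^2}{q/q_s+P(q,i\eta)} . \tag{27}$$

In this range $1/P\le C(1+q^2)$, so the two correction terms in the numerator integrate to $O(T)$. Also,

$$\frac1{q/q_s+P}\le u(q)+C(1+q^2)(1-P).$$

It remains to integrate these two terms against $h$.

At Fermi energy $X>0$, Eq. (4) gives $1-P=(2/q)\,\mathrm{Re}\sqrt{p_+^2-X}$. For $X\le0$ this expression is at least 1. The real part of the root increases with the real part of its argument, so

$$1-P(q,i\eta)\le\frac2q\Big\langle\mathrm{Re}\sqrt{y-X+i\eta/2}\Big\rangle\le\frac Cq\times\begin{cases}T(1-y+T)^{-1/2},&y\le1,\\(y-1+T)^{1/2},&y\ge1.\end{cases}$$

Here we used the exponential tails of $X$ and the bound $\mathrm{Re}\sqrt{-r+i\eta/2}\le\eta/(4\sqrt r)$ for $r>0$. With Eq. (25), the term containing $1-P$ contributes at most

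$$CT\int_T^2\frac{dq}{q\,(1-q^2/4+T)}+CT\le CT\ln\frac1T .$$

For the main term, substitute $q=2\sqrt X\sin(\theta/2)$ at each $X>0$. The ratio $u(\sqrt Xq)/u(q)$ lies between 1 and $X^{-1/2}$. Hence

$$\int_0^\infty h(y)\,u(q)\,dq=\pi\mu\,[1+O(T)],\qquad\int_0^\infty h(y)\,dq\le\pi . \tag{28}$$

This proves the upper bound in Eq. (22).

*Lower bound.* Fix $T$. Add a single layer of density $n_1=\nu E_F$ and mass $M$ at distance $d$, and let $M\to\infty$ and $d\to0$.

The $f$-sum rule gives $\Pi_1(q,i\eta)\le n_1q^2/M\eta^2\to0$ for every $\eta>0$. The heavy gas becomes classical, so $\Pi_1(q,0)\to n_1/T$ and $\lim w(q,0)\le T$. For every $\eta>0$, therefore,

$$\lim\int d\sigma_q\,\frac{\eta^2}{\omega^2+\eta^2}=\lim\,[w(q,i\eta)-w(q,0)]\ge u(q)-T .$$

Frequencies above any fixed $\omega_1>0$ contribute at most $(\eta/\omega_1)^2q_s/q$ to this integral. Letting $\eta\to0$ shows that

$$\liminf\sigma_q\big((0,\omega_1]\big)\ge u(q)-T .$$

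Since $\omega_1$ is arbitrary, $\liminf\int K\,d\sigma_q\ge h(y)\,[u(q)-T]$. Fatou's lemma and Eq. (28) give $\liminf\bar\Gamma\ge(2T/g)(\pi\mu-CT)$. ∎

We close with the implications for layered materials. For $g=2$ one has $q_s/2k_F=r_s/\sqrt2$. At $r_s=\sqrt2$, Eq. (1) gives $\mu=2/\pi$. To leading order in $\xi_2/E_F$ and $T/E_F$, the bounds then read

$$a\ln(\xi_2/\xi_1)\le1,\qquad \bar\Gamma\le2k_BT .$$

At any density, and to the same order, a linear law spanning two decades has slope at most $\pi/(2\ln100)\approx0.34$, and $\bar\Gamma\le\pi k_BT$. A linear law with slope of order one over many decades cannot come from plasmons in this model, whatever the layer structure.

These statements concern the on-shell GW-RPA single-particle rate of a clean parabolic layer. They do not cover resistivity, lattice bands or interlayer tunneling. They also exclude vertex corrections, which can make the static interaction attractive [11], and diffusive screening by the electron's own layer, from which anomalous exponents have been obtained [19]. The constants $C$ have not been optimized. The stacks that saturate the bounds require extreme mass ratios, and they serve to establish optimality within the model.

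## III. SUMMARY

We have found the optimal limits on the GW-RPA scattering rate of a two-dimensional electron gas embedded in an arbitrary layered structure. At zero temperature, the low-energy integral of $\Gamma/\xi^2$ is asymptotically at most $\pi\mu/g$, which excludes a linear rate at the Fermi surface. On average, plasmons above the continuum contribute at most $O(\xi^3)$, and stacks of identical layers obey a uniform $\xi^2\ln\xi$ bound. Stacks with graded masses do give a linear rate over arbitrarily many decades, with asymptotically the largest slope that the bound allows. At finite temperature, the largest possible averaged rate is $(2\pi\mu/g)k_BT$ up to $O(T^2\ln T)$, and two layers suffice to approach it.
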